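# Bethe strings and non-linear integral equations for $AdS_3$ amplitudes in every chamber

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fioravanti, Rossi and Shu proposed $2N$ non-linear integral equations for the strong coupling scattering of $4N+4$ gluons in $AdS_3$ kinematics at small moduli. They assumed the position of the Bethe roots, guessed the kernels for general $N$ and conjectured the free energy. We prove these three statements and extend the construction to generic moduli. The Bethe roots form strings, determined by the tree of shortest paths from the origin to the zeros of the polynomial that defines the surface. This gives $2N$ equations with elementary kernels in every chamber, and an exact formula for the area. In general, finitely many source terms may have to be added. We prove that there are none at large scale in every chamber, and none near the $\mathbb Z_{2N}$-symmetric polynomials at any scale.

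## 1. Background and plan of the paper

At strong coupling, a planar gluon amplitude of $\mathcal N=4$ SYM is governed by a minimal surface ending on a null polygon [1]. In $AdS_3$ the surface with $4N+4$ cusps is described by a monic polynomial $p(z)$ of degree $2N$ and by the smooth solution of
$$\partial\bar\partial\eta=e^{2\eta}-|p|^2e^{-2\eta}.\tag{1.1}$$
The non-trivial part of its area is
$$A_{free}=4\int(e^{2\eta}-|p|)\,d^2z-\frac{7\pi N}{6}.\tag{1.2}$$
This is the quantity computed by the free energy of the Thermodynamic Bethe Ansatz (TBA) [2]; see (2.19) and (2.22) of [3]. The number of TBA equations jumps across walls in moduli space and ranges from $2N-1$ to $N(2N-1)$.

Building on [4], Fioravanti, Rossi and Shu [5] proposed instead $2N$ non-linear integral equations (NLIEs) of the type introduced in [6]. They tested their free energy in two solvable cases and numerically for $2N=3,4$, and left general moduli open. The functional relations have since been developed in [7]. As far as we know, the conjecture and the extension have both remained open.

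Our results concern *generic* $p$, an open dense condition defined in Section 3.

1. The Bethe roots accumulate on $2N$ families of strings, which we determine.
2. The area is an explicit contour integral plus a finite sum over *exceptional points*.
3. Without exceptional points, $2N$ counting functions obey the closed system (4.7). It reduces to the system of [5] when every zero of $p$ is visible from the origin.
4. There are no exceptional points at large scale, where iteration of (4.7) converges to the true solution. For $N>1$ there are none near $z^{2N}-a^{2N}$, for any $a>0$. This proves the conjecture of [5] at small moduli.

Several ideas come from elsewhere. Progressive paths, and the link between lines of eigenvalues and geodesics, belong to the theory of Evgrafov and Fedoryuk [8]. Bethe equations for general polynomial potentials appear in [9]. The use of Stokes' theorem for the area follows [1, 2]. Gaiotto, Moore and Neitzke [10] have a Riemann–Hilbert formulation for all chambers, whose jumps encode all the segments between zeros. Our equations use only the $2N$ edges of a tree.

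Section 2 collects the functional relations and Section 3 locates the Bethe roots. Section 4 derives the NLIEs and Section 5 the free energy. Section 6 excludes exceptional points and makes contact with [5].

## 2. Functional relations

Put $n=2N+2$, $\lambda=e^\theta$ and $\vartheta=\mathrm{Im}\,\theta$. Let $\varphi=\arg p$, $dw=|p|^{1/2}e^{i\varphi/2}dz$ and $\hat\eta=\eta-\frac12\ln|p|$, so that $\hat\eta_{w\bar w}=2\sinh2\hat\eta$. Lengths and angles refer to the flat metric $|dw|^2$. *Large scale* means replacing $p$ by $t^{2N}p(z/t)$, which multiplies lengths by $R=t^{N+1}\gg1$.

We use two known facts.

- Equation (1.1) has exactly one smooth solution, and $\hat\eta\ge0$ [11].
- At distance $\varrho\geq1$ from the zeros, $\hat\eta$ and each of its derivatives are bounded by $Ce^{-c\varrho}$, with constants independent of $p$ ([12] and interior elliptic estimates).

Since $0\le\Delta\eta\le4e^{2\eta}$, these facts also bound $\eta$ locally uniformly in $p$. Uniqueness then makes $\eta$ continuous in $p$.

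The linear problem is
$$\partial\Psi=\left[-\tfrac12\partial\eta\,\sigma^3+\lambda(\sigma^+e^\eta+\sigma^-pe^{-\eta})\right]\Psi,\qquad
\bar\partial\Psi=\left[\tfrac12\bar\partial\eta\,\sigma^3+\lambda^{-1}(\sigma^-e^\eta+\sigma^+\bar pe^{-\eta})\right]\Psi.\tag{2.1}$$
The substitution
$$\Psi=e^{(\hat\eta/2-i\varphi/4)\sigma^3}e^{-\lambda w-\bar w/\lambda}\begin{pmatrix}f+g\\-f+g\end{pmatrix}$$
turns it into
$$\begin{aligned}df&=-\hat\eta_w\,g\,dw-\lambda^{-1}[(\cosh2\hat\eta-1)f+\sinh2\hat\eta\;g]\,d\bar w,\\
dg&=2g(\lambda\,dw+\lambda^{-1}d\bar w)-\hat\eta_wf\,dw+\lambda^{-1}[\sinh2\hat\eta\;f+(\cosh2\hat\eta-1)g]\,d\bar w.\end{aligned}\tag{2.2}$$

Call a path to infinity *progressive* at $\vartheta$ if it avoids the zeros and has finitely many straight pieces, on each of which $\mathrm{Re}(e^{i\vartheta}dw)>0$. It is then also progressive for nearby $\vartheta$.

Impose $(f,g)\to(1,0)$ at the end of such a path. For $|\lambda|\ge1$, (2.2) becomes a Volterra system whose exponential kernel has modulus at most one and whose coefficients are integrable. Its solution is unique, analytic in $\theta$ and uniformly bounded. It tends uniformly to $(1,0)$ when the path recedes from the zeros, in particular at large scale. An integration by parts in the equation for $g$ gives
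$$g=\frac{\hat\eta_w}{2\lambda}+O(\lambda^{-2}),\qquad f=1+\frac1\lambda\int_z^\infty\Theta+O(\lambda^{-2}),\qquad\Theta=\tfrac12\hat\eta_w^2\,dw+(\cosh2\hat\eta-1)\,d\bar w.\tag{2.3}$$
The form $\Theta$ is closed.

On the universal cover of a neighbourhood of infinity, fix $\varphi\simeq2N\arg z$ and $w\simeq z^{N+1}/(N+1)$. Let $\Xi(\theta)$ be the above solution for a half-line on which $(N+1)\arg z\to-\beta$, with $|\beta-\vartheta|<\pi/2$. Two such half-lines are joined by progressive paths arbitrarily far out. So $\Xi$ does not depend on the choice, and it is entire in $\theta$. Its components at $z=0$ are the functions $Q_\pm$ of [5] at $l=0$, the value that describes amplitudes. The symmetry
$$\Xi(-\bar\theta)=-\sigma^1\overline{\Xi(\theta)}\tag{2.4}$$
carries all estimates over to $|\lambda|\le1$.

The solutions $\Xi_j(\theta)=(i\sigma^3)^j\Xi(\theta+i\pi j)$ have the same form, with determinations $w_{(j)}=(-1)^jw$ and $\varphi_{(j)}=\varphi-2\pi j$. Define
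$$Q_j=i^jQ_+(\theta+i\pi j),\qquad T_{jk}=\frac{\det(\Xi_j,\Xi_k)}{2i},\qquad y_k=Q_kQ_{k+1}.$$
Evaluation near infinity gives $T_{k,k+1}=1$, which is the $QQ$-system. Dividing it by $y_k$ and summing, we get
$$\frac{T_{ab}}{Q_aQ_b}=\sum_{k=a}^{b-1}\frac1{y_k}.\tag{2.5}$$

Call a meromorphic function $F$ *pure* in a horizontal strip if
$$F=\kappa\,e^{-\omega\lambda-\bar\omega/\lambda}F^\flat,\qquad F^\flat=F_\pm\left(1+c_\pm e^{\mp\theta}+O(e^{\mp2\theta})\right)\quad(\mathrm{Re}\,\theta\to\pm\infty),$$
with $|\kappa|=1$ and $F_\pm>0$, and if $F^\flat\to1$ uniformly at large scale. The decomposition is unique. A pure function has finitely many zeros and poles in a closed substrip.

The estimates above give the following criterion.

> $Q_j$ is pure near $\vartheta$ if a progressive path joins the origin to the sector where $\Xi_j$ decays. $T_{jk}$ is pure near $\vartheta$ if a progressive path joins sectors $j$ and $k$.

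A full turn around infinity multiplies $Q_j$ by $\pm\exp[(-1)^j(b\lambda+\bar b/\lambda)]$ for a constant $b$. Hence $Q^\flat_{j+n}=Q_j^\flat$ and $y_{k+n}=y_k$.

## 3. Bethe strings

**The tree**

Assume that the zeros $z_1,\dots,z_{2N}$ are simple and that $p(0)\ne0$. The cone angle at each zero is $3\pi$. Any two points are joined by a unique geodesic, a chain of segments making angles of at least $\pi$ on both sides at the zeros [13].

The geodesics from the origin to the zeros therefore form a tree. We use the following notation.

- Edge $m$ ends at $z_m$, and $m^-$ is its other vertex.
- $v\succeq m$ means that the geodesic to $v$ contains edge $m$. The number of such zeros, including $z_m$, is $\nu_m$.
- $\chi_m=1$ if $m^-$ is the origin ($z_m$ is *visible*), and $\chi_m=0$ otherwise ($z_m$ is *hidden*).
- $w_m$ is the integral of $dw$ along edge $m$. All visible edges use the same branch at the origin. For hidden edges either branch will do.
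- $r_m=4|w_m|$, and $\vartheta_m\in[0,2\pi)$ is fixed by $e^{i\vartheta_m}w_m=-i|w_m|$.
- $s_m(\vartheta)=\mathrm{sgn}\sin(\vartheta-\vartheta_m)$.

A segment is *vertical* at $\vartheta$ if $\mathrm{Re}(e^{i\vartheta}dw)=0$ on it. Edge $m$ is vertical when $\vartheta\equiv\vartheta_m$ mod $\pi$.

We call $p$ **generic** if $w_e/w_m\notin\mathbb R$ whenever $e\succ m$. Periods are local coordinates [13], so this excludes only a countable union of real hypersurfaces. The condition is empty when all zeros are visible.

A geodesic ray from the origin consists of tree edges followed by a half-line. The possible outgoing directions form a fan of angle $2\pi$ at the origin and of angle $\pi$ at each zero. Sweep these fans clockwise, entering the fan of a zero whenever the half-line meets that zero. This labels the rays as $\Gamma(\beta)$, with $\beta\in\mathbb R/n\pi\mathbb Z$ and $(N+1)\arg z\to-\beta$. The rays through $z_m$ fill a closed interval $I_m$ of length $\pi\nu_m$. Its two endpoints prolong edge $m$ at angle exactly $\pi$; call these half-lines the *legs* of $m$.

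At $\vartheta=\vartheta_m$, exactly $\nu_m$ consecutive indices $j$ mod $n$ satisfy $\vartheta+\pi j\in I_m$. We call them the *string* of $m$. When discussing one edge, we shift indices so that its string is $j=1,\dots,\nu$, with $\nu=\nu_m$.

**Pure functions**

The three vertical directions at a zero divide its neighbourhood into three half-discs, any two of which are adjacent. If a geodesic enters and leaves along non-vertical segments, these lie in different half-discs. A small detour across their common boundary avoids the zero and keeps $\mathrm{Re}(e^{i\vartheta}w)$ strictly monotonic.

Applying such detours to $\Gamma(\vartheta+\pi j)$ gives a progressive path $\gamma_j$, unless the ray contains a vertical edge. Thus:

(a) $Q_j$ is pure near $\vartheta$, unless an edge is vertical and $j$ belongs to its string.

Now let $\vartheta=\vartheta_m$. By genericity, no ray through $z_m$ contains a second vertical edge. So $I_m$ is disjoint from the interval of any other vertical edge, and $Q_0$, $Q_{\nu+1}$ are pure.

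The vertical directions at $z_m$ are the edge and its two legs. Through the half-disc between the legs, the detoured rays lead monotonically from $z_m$ to sectors $1,\dots,\nu$. Through each of the other two half-discs, follow a segment at a very small angle to the leg until far beyond all zeros, and then turn perpendicularly away from the leg. This leads monotonically to sector $0$ or $\nu+1$. Any two of these paths that use different half-discs can be joined by a detour. Thus:

(b) $Q_0$, $Q_{\nu+1}$, $T_{0,\nu+1}$, $T_{0j}$ and $T_{j,\nu+1}$, for $1\le j\le\nu$, are pure near $\vartheta_m$.

Choose $\epsilon>0$ so small that (b) holds on each closed strip $|\vartheta-\vartheta_m|\le\epsilon$, and that these strips are disjoint or equal mod $\pi$. Let $C_m$ be the boundary of the strip of $m$. Its upper line runs left to right and its lower line right to left.

**Exponents and phases**

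Suppose that no edge is vertical. The fan at each zero contains exactly one vertical half-line. The fan at the origin contains two: $o$, on which $e^{i\vartheta}dw\in-i\mathbb R_+$, and the opposite one $o'$. Hence the last vertices $v_k$ of the $n$ rays $\Gamma(\vartheta+\pi k+\pi/2)$ run once through $z_1,\dots,z_{2N},o,o'$. We also write $y_v$ for the $y_k$ with $v_k=v$.

Cut the plane along the $2N$ vertical half-lines that start at zeros. The cut plane is simply connected. It contains every $\gamma_j$, because geodesics from the origin do not cross and the detours use the other two vertical directions. Fix a branch of $w$ on it with $w(0)=0$. Continue $w_{(j)}$ and $\varphi_{(j)}$ to it from sector $j$. Then
$$w_{(j)}=\omega_j+\varsigma_jw,\qquad\varsigma_j=\pm1,$$
and $Q_j$ has exponent $\omega_j$ and phase $\kappa_j=e^{-i\varphi_{(j)}(0)/4}$.

Put $W_v=\sum_{e\preceq v}s_ew_e$, with $W_o=W_{o'}=0$. If $v_k$ is $o$ or $o'$, no cut separates sectors $k$ and $k+1$. Then $w_{(k+1)}=-w_{(k)}$ and $\varphi_{(k+1)}=\varphi_{(k)}-2\pi$.

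If $v_k=z_m$, choose $\varsigma$ so that $\mathrm{Re}(e^{i\vartheta}\varsigma w)$ increases along the tree towards $z_m$. Then $\varsigma w(z_m)=W_m$. This real part also increases away from the cut on both sides, so $\varsigma_k=\varsigma_{k+1}=\varsigma$. The values of $w_{(k)}$ and $w_{(k+1)}$ on their respective banks sum to zero. The cut adds a further $-2\pi$ to $\varphi_{(k+1)}-\varphi_{(k)}$. Altogether,
$$\omega_k+\omega_{k+1}=-2W_{v_k},\qquad\frac{\kappa_{k+1}}{\kappa_k}=\begin{cases}i,&v_k=o,o',\\-1,&\text{otherwise.}\end{cases}\tag{3.1}$$

The labels on $C_m$ follow by rotating the legs through $\pm\epsilon$:
$$(v_0,v_\nu)=(m,m^-)\ \text{ on the upper line},\qquad(v_0,v_\nu)=(m^-,m)\ \text{ on the lower line}.\tag{3.2}$$
Here $m^-$ means $o$ if $z_m$ is visible. The vertices $v_1,\dots,v_{\nu-1}$ are the zeros $v\succ m$, in the same order on both lines. By (3.1), on $C_m$ and for $e\succeq m$,
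$$X_e:=\frac{y_{e^-}}{y_e}=\exp\left[is_e\left(r_e\sinh(\theta-i\vartheta_e)-\tfrac\pi2\chi_e\right)\right]\frac{y^\flat_{e^-}}{y_e^\flat}.\tag{3.3}$$
The exponential has modulus $\exp(-r_e|\sin(\vartheta-\vartheta_e)|\cosh\mathrm{Re}\,\theta)$.

For $j$ in the string, (2.5) gives
$$1+a_j=\frac{T_{0,\nu+1}}{T_{j,\nu+1}Q_0}\,Q_j,\qquad a_j:=\frac{\sum_{k=0}^{j-1}y_k^{-1}}{\sum_{k=j}^{\nu}y_k^{-1}}=\frac{T_{0j}Q_{\nu+1}}{T_{j,\nu+1}Q_0}.$$
By (b), $a_j$ is pure throughout the strip. On the upper line it is asymptotic to $y_\nu/y_0=X_m$, which fixes its exponent and phase. Rouché's theorem and (a) now give our first result.

> **Result 1.** Let $p$ be generic. Up to finitely many exceptions mod $i\pi n$, the zeros of $Q_+$ form strings. Those of edge $m$ have $\nu_m$ members, asymptotically spaced by $i\pi$. They are the zeros of $Q_1,\dots,Q_{\nu_m}$ in the strip of $m$, and lie at
> $$r_m\sinh(\theta-i\vartheta_m)=(2\ell+1)\pi+\tfrac\pi2\chi_m+o(1),\qquad\ell\in\mathbb Z,\ |\ell|\to\infty.$$

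There are $\sum_m\nu_m$ lines of roots per period. The picture with $2N$ lines assumed in [5] therefore holds exactly when no zero is hidden.

## 4. NLIEs

On either line of $C_m$, with the labels (3.2) of that line, define
$$B_j=\sum_{k=0}^{j-1}\frac{y_{m^-}}{y_k}=\sum_{k=0}^{j-1}\ \prod_{m\preceq e\preceq v_k}X_e,\qquad L_{m,j}=\ln\frac{B_{\nu+1}B_\nu}{B_j}\quad(1\le j\le\nu).\tag{4.1}$$
An empty product equals one. The factors $B_{\nu+1}$ and $B_j/B_1$ are each one plus a sum of non-constant monomials in the $X_e$. We take the logarithm that vanishes as $\mathrm{Re}\,\theta\to+\infty$.

Inside the strip we replace the $Q_j$ of the string by
$$H_j=\frac{Q_0\,T_{0j}}{T_{0\nu}\,T_{0,\nu+1}},$$
which are pure by (b). Inserting $B_j=y_{m^-}T_{0j}/(Q_0Q_j)$ into (4.1) gives the key identities
$$Q_j=H_je^{L_{m,j}}\ \ \text{(upper line)},\qquad\frac{y_0}{y_\nu}\,Q_j=H_je^{L_{m,j}}\ \ \text{(lower line)}.\tag{4.2}$$

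Let $P_j=H_j$ when $\theta$ lies in the strip of an edge, mod $i\pi$, and $j$ lies in its string. Let $P_j=Q_j$ otherwise. The zeros and poles of the $P_j$ are the **exceptional points**. By purity they are finite in number mod $i\pi$, and we choose $\epsilon$ so that the contours avoid them. We call $p$ **regular** if there are none and every $L_{m,j}$ also vanishes as $\mathrm{Re}\,\theta\to-\infty$.

Assume regularity in the rest of this section. Put $u_{v_k}=\ln(P_k^\flat P_{k+1}^\flat)$, with real limit at $+\infty$, using the upper-line labels inside each strip. These functions are bounded and holomorphic off the contours. A shift by $i\pi$ fixes each $u_m$ and exchanges $u_o$ with $u_{o'}$. Define the counting functions by
$$Z_e=r_e\sinh(\theta-i\vartheta_e)-\tfrac\pi2\chi_e+is_e(u_e-u_{e^-}),\qquad\text{so that}\quad X_e=e^{is_eZ_e}.\tag{4.3}$$

For vertices $v$, put
$$\Lambda_m(m)=L_{m,1},\qquad\Lambda_m(v_k)=L_{m,k}+L_{m,k+1}\ \ (0<k<\nu),\qquad\Lambda_m(m^-)=(1-\chi_m)L_{m,\nu},\tag{4.4}$$
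and $\Lambda_m(v)=0$ otherwise. Multiply (4.2) for neighbouring indices. For every zero $v$, the outer and inner boundary values on $C_m$ satisfy
$$\begin{aligned}u_v-u_v^{in}&=\Lambda_m(v)&&\text{(upper line)},\\u_v+2(u_{m^-}-u_m)\mathbf 1_{v\succeq m}-u_v^{in}&=\Lambda_m(v)&&\text{(lower line)}.\end{aligned}\tag{4.5}$$
On both lines $u_o-u_o^{in}=\chi_mL_{m,\nu}$, and edge $m$ does not affect $u_{o'}$. Edges sharing a strip act on disjoint sets of vertices, so their contributions add.

The linear term in (4.5) reverses the sign of $u_m-u_{m^-}$ and leaves every other edge difference unchanged. The sign $s_m$, given its upper value inside the strip, absorbs this reversal. All remaining jumps are additive.

We solve them with Cauchy's theorem on the cylinder $\mathbb C/i\pi\mathbb Z$. Let $F$ be piecewise holomorphic and $i\pi$-antiperiodic, with at most linear growth. Then
$$F(\theta)=\sum_m\oint_{C_m}\frac{dx}{2\pi i}\,\frac{J_m(x)}{\sinh(x-\theta)},\tag{4.6}$$
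where $J_m$ is the outer minus inner jump due to edge $m$.

For a hidden edge take $F=s_e(u_e-u_{e^-})$. Its jump is $s_{em}[\Lambda_m(e)-\Lambda_m(e^-)]$, where $s_{em}=s_e(\vartheta_m+\epsilon)$.

For a visible edge we need two functions,
$$D=u_o-u_{o'},\qquad F=s_e(u_e-u_o)+\frac{\theta}{i\pi}D.$$
The first is antiperiodic. The second satisfies $F(\theta+i\pi)=-F(\theta)$ within $|\vartheta-\vartheta_e+\epsilon|<\pi$, so it extends antiperiodically. Apply (4.6) to both and subtract $\theta D/i\pi$.

The jumps of $u_e$ give $s_{em}\Lambda_m(e)$. For a visible $m$, translate $C_m$ by $x'=x+i\pi q$ so that $0\le\vartheta_m+\pi q-\vartheta_e<\pi$. The jumps of $u_o$ and $u_{o'}$ contribute $L_{m,\nu}/\sinh(x'-\theta)$ times
$$\frac{x'-\theta}{i\pi}-1\quad(q=0,2),\qquad-\frac{x'-\theta}{i\pi}\quad(q=\pm1).$$
In all four cases this equals $\left[\frac{x-\theta}{i\pi}-\sigma_{em}\right]L_{m,\nu}/\sinh(x-\theta)$, where $\sigma_{em}=1$ if $\vartheta_m\ge\vartheta_e$ and $\sigma_{em}=-1$ otherwise.

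> **Result 2.** For regular $p$, the $2N$ counting functions satisfy
> $$\begin{aligned}Z_e(\theta)={}&r_e\sinh(\theta-i\vartheta_e)-\frac\pi2\chi_e\\&+\sum_{m=1}^{2N}\oint_{C_m}\frac{dx}{2\pi}\,\frac{s_{em}\left[\Lambda_m(e)-\Lambda_m(e^-)\right]+\chi_e\chi_m\left[\frac{x-\theta}{i\pi}-\sigma_{em}\right]L_{m,\nu_m}}{\sinh(x-\theta)}.\end{aligned}\tag{4.7}$$
> Here $\theta$ lies on the contour of $e$ or of an edge preceding it, approached from outside the strip. Equations (4.1), (4.3) and (4.4) close the system.

The only inputs are the tree, with the order of its rays, and the $2N$ numbers $w_m$. Segments between zeros that are not edges of the tree never enter. For non-regular $p$, the same argument applied to derivatives gives the derivative of (4.7), with one extra residue at each exceptional point.

## 5. The free energy

Let $p$ be generic but not necessarily regular, and take $\vartheta$ outside the strips. Let $c_j$ be the coefficient of $1/\lambda$ in $\ln Q_j^\flat$. By (2.3),
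$$c_j=\varsigma_j\left(\int_{\gamma_j}\Theta+\tfrac12\hat\eta_w(0)\right).$$
Put
$$\mu_j=\omega_{j+1}-\omega_{j-1}=2(W_{v_{j-1}}-W_{v_j}).\tag{5.1}$$
A dot will denote a sum over $j$ mod $n$.

Apply Stokes' theorem to $w\Theta$ on the cut plane. The arcs at infinity give nothing. Along the cut from $z_m=v_k$, split $w=w(z_m)+(w-w(z_m))$.

- The first part gives $w(z_m)\left(\int_{\gamma_k}-\int_{\gamma_{k+1}}\right)\Theta=W_m(c_k-c_{k+1})$.
- The second part, multiplied by $\Theta$, is single valued, so only a small clockwise circle survives. On it $(w-w(z_m))\hat\eta_w\to-1/6$, and the total angle is $3\pi$. It gives $-3\pi i/72$.

Summing by parts with (5.1), we obtain
$$-2i\int(\cosh2\hat\eta-1)\,d^2w=-\tfrac12\,\mu\cdot c-\frac{i\pi N}{12}.$$
Moreover $\Delta_w\hat\eta=8\sinh2\hat\eta$, and each zero carries flux $\pi$. Hence $4\int\sinh2\hat\eta\,d^2w=\pi N$. Inserting both integrals in (1.2) gives
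$$A_{free}=-i\,\mu\cdot c.\tag{5.2}$$

Next we compare the two sides of the strip of $m$, marked $+$ above and $-$ below. Let $\mathbf 1$ be the indicator vector of the string, and put $\rho(a)=a_0+a_1-a_\nu-a_{\nu+1}$. By (4.2), $\omega^+=\omega^-+\rho(\omega^-)\mathbf 1$. Therefore
$$\mu^+\cdot a=\mu^-\cdot a+\rho(\omega^-)\rho(a),\qquad\mu^+\cdot\mathbf 1=-\rho(\omega^-),$$
and so, for every $n$-periodic vector $a$,
$$\mu^+\cdot\left(a+\rho(a)\mathbf 1\right)=\mu^-\cdot a.\tag{5.3}$$

Use $\mu^+$ inside the strip, and write $\mu_{m,j}$ for its string components. Consider
$$h(x)=-e^x\sum_{j\bmod n}\mu_j\,\partial_x\ln P_j^\flat(x).$$
This function is $i\pi$-periodic. It tends to $\mu\cdot c$ at $+\infty$ and to $0$ at $-\infty$. By (4.2) and (5.3), its outer minus inner jump on both lines of $C_m$ is $-e^x\sum_j\mu_{m,j}L'_{m,j}$. Its poles are the exceptional points.

Apply the residue theorem on the cylinder. The end at $+\infty$ contributes $i\pi\,\mu\cdot c$. Integrating the jumps by parts and using (5.2) gives the area.

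> **Result 3.** For every generic $p$, at every scale,
> $$A_{free}=\frac1\pi\sum_{m=1}^{2N}\sum_{j=1}^{\nu_m}\mu_{m,j}\oint_{C_m}e^xL_{m,j}(x)\,dx+2i\sum_{x_*\bmod i\pi}\ \sum_{j\bmod n}\mu_j\,e^{x_*}\,\mathrm{ord}_{x_*}P_j.\tag{5.4}$$
> The last sum is finite, and it is absent for regular $p$.

The same proof applies to $Q_-$. The sign of $\hat\eta_w(0)$ in $c_j$ changes, but this term cancels in $W_m(c_k-c_{k+1})$. By (2.4), the functions (4.1) built from $Q_-$ are $\overline{L_{m,j}(-\bar x)}$. Conjugate the resulting formula and average it with (5.4). For regular $p$ this gives
$$A_{free}=\sum_{m,j}\oint_{C_m}\frac{dx}{2\pi}\left(\mu_{m,j}e^x+\bar\mu_{m,j}e^{-x}\right)L_{m,j}(x),\tag{5.5}$$
and likewise with $Q_-$ in place of $Q_+$.

## 6. Analytic computations

**Large scale, any chamber**

Fix a generic $p$ and let $R\to\infty$. The tree, the paths and $\epsilon$ can be kept fixed up to scaling. All $P_j^\flat$ tend uniformly to $1$, and by (4.2) so do all $e^{L_{m,j}}$. Hence $p$ is regular for large $R$.

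Let $\xi_e$ be $Z_e$ minus its driving term. If $|\xi_e|\le1$, then $|X_e|\le\exp(1-cR\cosh\mathrm{Re}\,\theta)$ on the contours. The integral operators in (4.7) are convolutions with bounded Fourier transforms, so they are bounded on $L^2(\mathbb R)$ and $H^1(\mathbb R)$. For large $R$, the right-hand side is therefore a contraction of the unit ball of $H^1$.

The same estimate in $L^2$ shows that there is at most one solution with $|\xi_e|\le1$. The functions (4.3) satisfy this bound, because $u_v\to0$ uniformly. They are thus the limit of the iteration.

**Small moduli, any scale**

Let $p=z^{2N}-a^{2N}$, with $a>0$ and $N>1$. All zeros are visible. By the rotation symmetry [4, 5], the zero set of $Q_+$ has period $i\tau$, where $\tau=\pi+\pi/N$.

Consider the rays $z=te^{i\gamma}$ with $\gamma=0,\pm\pi/2N$. On them $p$ is real, and the normal derivative of $\eta$ vanishes by reflection symmetry. With $\zeta=\lambda e^{i\gamma}$, (2.1) becomes
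$$\dot\Psi_1=(\zeta e^\eta+\zeta^{-1}pe^{-\eta})\Psi_2,\qquad\dot\Psi_2=(\zeta pe^{-\eta}+\zeta^{-1}e^\eta)\Psi_1.$$
The solution $\Psi=\Xi$ decays along the ray when $|\vartheta+(N+1)\gamma|<\pi/2$. Integrating the derivative of $\Psi_1\bar\Psi_2$ then gives
$$-Q_+\overline{Q_-}=e^{i(\vartheta+\gamma)}\mathcal A+e^{-i(\vartheta+\gamma)}\mathcal B,\tag{6.1}$$
where
$$\mathcal A=\int_0^\infty e^\eta\left(|\lambda||\Psi_2|^2+\frac{|\Psi_1|^2}{|\lambda|}\right)dt>0,\qquad\mathcal B=\int_0^\infty pe^{-\eta}\left(\frac{|\Psi_2|^2}{|\lambda|}+|\lambda||\Psi_1|^2\right)dt\in\mathbb R.$$

For $\gamma=0$, (6.1) can vanish only if $e^{2i\vartheta}$ is real. So the zeros of $Q_+$ with $|\vartheta|<\pi/2$ are real.

For $\gamma=\mp\pi/2N$ we have $\mathcal B<0$, and hence
$$\mp\,\mathrm{Im}(Q_+\overline{Q_-})>0\qquad\text{for}\quad\frac\pi{2N}<\pm\vartheta<\pi+\frac\pi{2N}.\tag{6.2}$$
Since $N>1$, these ranges and $|\vartheta|<\pi/2$ together cover a period. All Bethe roots therefore lie exactly on the lines $\vartheta\in\tau\mathbb Z$.

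For $|\vartheta|<\pi/2N$, (6.2) puts the values of $Q_+/Q_-$ at $\theta\pm i\pi$ in opposite half-planes. Thus $T_{-1,1}\ne0$ there. The inner function of this strip, $Q_{-1}/T_{-1,1}$, has neither zeros nor poles. So there are no exceptional points. The winding numbers of $e^{L_{m,1}}$ along the contours are continuous in $a$ and vanish for large $a$. Hence $p$ is regular for every $a>0$.

For polynomials close to $p$ we keep the same contours and signs, and deform the paths slightly. Sections 3–5 use only that $\vartheta_m$ is interior to its strip, not that it is central. The $P_j^\flat$ depend continuously on $p$, uniformly on closed strips, by the Volterra estimates. Regularity therefore persists.

> **Result 4.** Every generic $p$ is regular at sufficiently large scale. There (4.7) has a unique solution with $|\xi_e|\le1$, iteration converges to it geometrically, and (5.5) gives the area. For $N>1$, all polynomials in an open neighbourhood of $\{z^{2N}-a^{2N}:a>0\}$ are regular.

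**All zeros visible**

In this case $\nu_m=\chi_m=1$. On the upper and lower lines respectively, $L_{m,1}=\ln(1+e^{\pm iZ_m})$. Moreover $e^{iZ_m}=Q_2/Q_0$, so $Z_m$ is the counting function of [5] at $k=1/4$, near its $m$-th line of roots. Equation (4.7) becomes
$$Z_e(\theta)=r_e\sinh(\theta-i\vartheta_e)-\frac\pi2-i\sum_m\oint_{C_m}G_{em}(\theta-x)L_{m,1}(x)\,dx,$$
$$G_{em}(v)=\frac{v+i\pi\,\mathrm{sgn}(\vartheta_m-\vartheta_e)}{2\pi^2\sinh v},\qquad\mathrm{sgn}\,0=0.$$
With $\vartheta_m=\pi m/N-\phi_m$, these are the NLIEs of [5], with the kernels guessed there.

Since $\mu_{m,1}=2w_m$, formula (5.5) reads
$$A_{free}=\sum_mr_m\oint_{C_m}\frac{dx}{2\pi i}\,\sinh(x-i\vartheta_m)\,L_{m,1}(x).$$
The functional $F$ of [5] is half of this expression for $Q_+$ plus half of it for $Q_-$. Hence
$$F=A_{free}$$
for every regular $p$ whose zeros are all visible. By Result 4 this includes sufficiently small moduli at each scale, for every $N>1$. At large scale it also includes every configuration with all zeros visible, with no bound on the differences $\phi_m-\phi_e$.

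**The octagon with a hidden zero**

As a check of the new terms, take $N=1$ with $z_2$ hidden behind $z_1$. Send the origin far away, so that $X_1\to0$. Then $L_{1,2}\to0$, and (4.7) gives $Z_2=r_2\sinh(\theta-i\vartheta_2)$. Put
$$I=\int\frac{dt}{2\pi}\,r_2\cosh t\,\ln\left(1+e^{-r_2\cosh t}\right).$$
After shifting contours, each line of $C_2$ contributes $I$ to (5.5). On $C_1$ only the upper line survives, with $L_{1,1}=\ln(1+X_2)$ and $\mu_{1,1}=-2s_2w_2$. It contributes $-I$. The total is $I$, the known octagon free energy [1].

## 7. Conclusions

The tree of shortest paths to the zeros of $p$ determines the Bethe strings, the $2N$ NLIEs and the weights in the area formula. The equations of [5] are the case in which this tree is a star, and their kernels and free energy are now derived.

Three restrictions remain. We treated only the amplitude case $l=0$. We excluded the real hypersurfaces on which an edge is parallel to one that precedes it. Finally, at intermediate scales away from the symmetric polynomials, we have not shown that exceptional points are absent. Results 1 and 3 hold there, but closing the NLIEs would also require the positions of any such points.

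## References

[1] L. F. Alday, J. Maldacena, arXiv:0705.0303 and arXiv:0904.0663.

[2] L. F. Alday, J. Maldacena, A. Sever, P. Vieira, arXiv:1002.2459.

[3] Y. Hatsuda, K. Ito, K. Sakai, Y. Satoh, arXiv:1102.2477.

[4] S. L. Lukyanov, A. B. Zamolodchikov, arXiv:1003.5333.

[5] D. Fioravanti, M. Rossi, H. Shu, arXiv:2004.10722.

[6] A. Klümper, M. T. Batchelor, P. A. Pearce, J. Phys. A 24 (1991) 3111; C. Destri, H. J. de Vega, Phys. Rev. Lett. 69 (1992) 2313.

[7] D. Fioravanti, M. Rossi, arXiv:2106.07600 and arXiv:2605.18695.

[8] M. A. Evgrafov, M. V. Fedoryuk, Russian Math. Surveys 21 (1966) 1; B. Shapiro, arXiv:1010.6298.

[9] A. Voros, arXiv:math-ph/9903045.

[10] D. Gaiotto, G. W. Moore, A. Neitzke, arXiv:0807.4723 and arXiv:0907.3987.

[11] D. Dumas, M. Wolf, arXiv:1407.8149, Theorem 5.1; Q. Li, arXiv:1710.10729, Theorem 1.1.

[12] Y. Minsky, J. Differential Geom. 35 (1992) 151, Section 3.

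[13] K. Strebel, *Quadratic Differentials*, Springer, 1984; T. Bridgeland, I. Smith, arXiv:1302.7030.
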